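\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\Sft}{\mathrm{S4.1.2}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\up}{{\uparrow}}

\title[The modal logics of $\beta\omega$ and $\omega^*$]{One almost disjoint family and the modal logics of $\beta\omega$ and $\omega^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\Sft$ is the modal logic of $\beta\omega$ and that $\Sf$ is the modal logic of $\omega^*$. From one infinite completely separable almost disjoint family, not necessarily maximal, a direct induction produces an interior map from $\omega^*$ onto any nonempty finite quasi-order. This proves the theorem of L\'avi\v{c}ka and Verner without trees, quotient orders or Hewitt's resolvability theorem. As such families exist in ZFC, it also recovers Dow's ZFC version. A transfinite form of the argument covers infinite sets of premises.
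\end{abstract}

\maketitle

\section{Introduction}

McKinsey and Tarski \cite{MT} showed that, when $\Box$ is read as interior, $\Sf$ is the logic of every separable metric space without isolated points. Bezhanishvili and Harding \cite{BH} proved, assuming $\mathfrak a=\cc$, that $\Sf$ is also the logic of $\omega^*=\beta\omega\setminus\omega$ and that $\Sft$ is the logic of $\beta\omega$. L\'avi\v{c}ka and Verner \cite{LV} simplified the proof and weakened the assumption to the existence of a completely separable MAD family. Dow \cite{Dow} then proved the Main Lemma of \cite{BH}, and with it the completeness results, in ZFC.

These proofs reach a finite quasi-order in stages. It is unravelled into a quasi-tree, whose clusters are collapsed. An interior map onto the resulting tree is constructed, and its fibres are shown to have no isolated points. Finally the fibres are split into dense sets to restore the clusters; in \cite{LV} this uses a theorem of Hewitt \cite{Hew}.

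We construct the map directly. A single almost disjoint family divides $\omega^*$ into a boundary and an open part. The open part is sent to the non-roots of the quasi-order by induction, and the boundary is sent to the roots by a Bernstein colouring. The whole construction consists of Lemmas~\ref{L:colour} and~\ref{L:boundary} and Theorem~\ref{T:map}. Its only input beyond elementary topology is the cardinality of closed subsets of $\beta\omega$.

Several ingredients are borrowed. Obtaining openness from complete separability is the idea of \cite{LV}. Dow already works with non-maximal families and the boundaries they determine, and the ZFC result is his. Sending a common boundary to the roots and treating the rest inductively is the pattern of the McKinsey--Tarski theorem, see \cite{MT,BBLM}. The colouring is Bernstein's classical construction, carried out in $\omega^*$.

Section~2 fixes notation and proves the two lemmas, Section~3 constructs the map, and Section~4 derives completeness. The last part of Section~4 is a supplement on infinite sets of premises, which are allowed in the statement of \cite{LV} but cannot be handled by finite frames.

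\section{Preliminaries}

We use the modal language with countably many variables. The logic $\Sft$ is $\Sf$ together with the schema $\Box\Diamond\varphi\leftrightarrow\Diamond\Box\varphi$. We write $\Gamma\vdash_{\mathrm L}\varphi$ if $\varphi$ follows from $\Gamma$ and the axioms of $\mathrm L$ by modus ponens and necessitation.

\subsection{Topological semantics}
A \emph{model} on a space $X$ is a relation $x\Vdash\varphi$ which respects the Boolean connectives at every point, and for which $x\Vdash\Box\varphi$ exactly when $\varphi$ holds throughout a neighbourhood of $x$. We write $\Gamma\models_X\varphi$ if $\varphi$ holds everywhere in each model on $X$ in which $\Gamma$ holds everywhere. The logic $\Sf$ is sound for every space.

A quasi-order $W$ carries the topology of upsets. Put $\up w=\{v:w\le v\}$. The \emph{cluster} of $w$ is $[w]=\{v:w\le v\le w\}$, and $w<v$ means that $v\in\up w\setminus[w]$. A \emph{root} is a point $w$ with $\up w=W$. A \emph{top} is a point $t$ above all points with $\up t=\{t\}$. We use the finite model property in the following form \cite[Section~5.3]{CZ}: each non-theorem of $\Sf$ fails at a root of a model on a finite quasi-order, and each non-theorem of $\Sft$ fails at a root of a model on a finite quasi-order with a top.

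\subsection{Interior maps}
A map is \emph{interior} if it is continuous and open. This property passes to restrictions to open sets and can be checked on an open cover of the domain. If $f\colon X\to Y$ is an interior surjection, then $f^{-1}$ commutes with interior. So models on $Y$ pull back to $X$, and $\Gamma\models_X\varphi$ implies $\Gamma\models_Y\varphi$.

\subsection{The space $\beta\omega$}
For $X\subseteq\omega$ let $X^*=\overline X\cap\omega^*$. These are the clopen subsets of $\omega^*$. They form a base, and the nonempty ones are homeomorphic to $\omega^*$. We have $X^*\subseteq Y^*$ if and only if $X\subseteq^*Y$, that is, $X\setminus Y$ is finite. Every infinite closed subset of $\beta\omega$ has exactly $2^{\cc}$ points \cite[Theorem~3.6.14]{Eng}.

\begin{lemma}\label{L:colour}
For each nonempty set $C$ of size at most $\cc$ there is a map $\chi_C\colon\omega^*\to C$ which takes all values on every infinite closed set, and hence on every nonempty open set.
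\end{lemma}

\begin{proof}
There are $2^{\cc}$ pairs $(D,c)$ with $D\subseteq\omega^*$ countably infinite and $c\in C$. List them in order type $2^{\cc}$. At the stage $(D,c)$, give the value $c$ to a point of $\overline D$ that has no value yet. This is possible since $|\overline D|=2^{\cc}$. The points left at the end get arbitrary values.
\end{proof}

\subsection{Almost disjoint families}
A family of infinite subsets of $\omega$ is \emph{almost disjoint} (AD) if distinct members have finite intersection.

\begin{definition}
An AD family $\A$ is \emph{completely separable} if, whenever $X\subseteq\omega$ has infinite intersection with infinitely many members of $\A$, there is $A\in\A$ with $A\subseteq^*X$.
\end{definition}

\emph{From now on we fix an infinite completely separable AD family $\A$.} The completely separable MAD family assumed in \cite{LV} is such a family, so nothing more is needed for the theorem of that paper. To obtain our results in ZFC, one can quote the following instead.

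\begin{theorem*}[see \cite{GS}]
In ZFC there is an infinite completely separable AD family.
\end{theorem*}

The sets $A^*$, $A\in\A$, are pairwise disjoint. Put
\[
U=\bigcup_{A\in\A}A^*,\qquad F=\overline U\setminus U,\qquad E=\omega^*\setminus\overline U .
\]
The set $U$ is not compact, so $F\neq\emptyset$.

\begin{lemma}\label{L:boundary}
Every open set $O\subseteq\omega^*$ that meets $F$ contains infinitely many of the sets $A^*$, $A\in\A$, and an infinite closed subset of $F$.
\end{lemma}

\begin{proof}
Take $p\in F$ and $X$ with $p\in X^*\subseteq O$. A finite union of sets $A^*$ is clopen and misses $p$. Hence every clopen neighbourhood of $p$ meets infinitely many of them, and so contains one by complete separability. Applying this repeatedly to $X^*$, with the sets already found removed, we get distinct $A_0^*,A_1^*,\ldots\subseteq X^*$.

Let $D$ consist of one point from each $A_n^*$. Each $A^*$ contains at most one point of $D$, so no accumulation point of $D$ lies in $U$. Thus $\overline D\setminus D$ is a closed subset of $F\cap X^*$, and it has $2^{\cc}$ points.
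\end{proof}

\section{The interior map construction}

\begin{theorem}\label{T:map}
Every nonempty finite quasi-order $W$ is the image of $\omega^*$ under an interior map.
\end{theorem}

\begin{proof}
We use induction on $|W|$. Let $C$ be the set of roots and let $V=W\setminus C$. Then $V$ is an upset, and it contains every upset other than $W$.

If $V=\emptyset$, then $\chi_C$ is the required map. If $C=\emptyset$, partition $\omega^*$ into nonempty clopen sets indexed by $w\in W$, and use the induction hypothesis to map the $w$-th set onto $\up w$.

Otherwise the induction hypothesis gives interior surjections $g\colon\omega^*\to V$ and $g_A\colon A^*\to V$ for $A\in\A$. Define
\[
f(p)=\begin{cases}
g_A(p)&\text{if }p\in A^*,\ A\in\A,\\
g(p)&\text{if }p\in E,\\
\chi_C(p)&\text{if }p\in F.
\end{cases}
\]
The open set $f^{-1}[V]=\omega^*\setminus F$ is covered by the open sets $E$ and $A^*$, so $f$ is interior on it. Consequently all upsets have open preimages, and all open sets missing $F$ have open images. An open set meeting $F$ contains, by Lemma~\ref{L:boundary}, some $A^*$ and an infinite closed subset of $F$. The first is mapped onto $V$ and the second onto $C$, so the image is $W$. Thus $f$ is interior, and it is onto because $F\ne\emptyset$.
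\end{proof}

\begin{corollary}\label{C:map}
Every finite quasi-order $W$ with a top $t$ is the image of $\beta\omega$ under an interior map.
\end{corollary}

\begin{proof}
Extend an interior surjection $f\colon\omega^*\to W$ by sending $\omega$ to $t$. The preimage of a nonempty upset is the union of $\omega$ and an open subset of $\omega^*$, which is open in $\beta\omega$. The image of a nonempty open set $O$ is the upset $f[O\cap\omega^*]\cup\{t\}$.
\end{proof}

Theorem~\ref{T:map} and Corollary~\ref{C:map} include the mapping theorems of \cite{LV} for trees and quasi-trees.

\section{Completeness results}

\begin{theorem}\label{T:main}
The logic of $\omega^*$ is $\Sf$ and the logic of $\beta\omega$ is $\Sft$. More precisely, for every set of formulas $\Gamma\cup\{\varphi\}$,
\[
\Gamma\vdash_{\Sf}\varphi\iff\Gamma\models_{\omega^*}\varphi,
\qquad
\Gamma\vdash_{\Sft}\varphi\iff\Gamma\models_{\beta\omega}\varphi .
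\]
\end{theorem}

\begin{proof}[Proof of soundness, and of completeness for finite $\Gamma$]
For $S\subseteq\beta\omega$, the closure of the interior of $S$ is the clopen set $\overline{S\cap\omega}$. Applying this to the complement of $S$ shows that the interior of the closure of $S$ is the same set. So $\Box\Diamond\psi\leftrightarrow\Diamond\Box\psi$ is valid in $\beta\omega$, and soundness follows.

Let $\Gamma$ be finite and suppose that $\varphi$ is not derivable from it. Then $\Box\bigwedge\Gamma\to\varphi$ is not a theorem, so it fails at a root of a model on a finite quasi-order, which has a top in the case of $\Sft$. In this model $\Gamma$ holds everywhere and $\varphi$ does not. Pull it back by Theorem~\ref{T:map} or Corollary~\ref{C:map}.
\end{proof}

This already determines the logics of both spaces.

\subsection{Infinite sets of premises}
The arXiv version of \cite{LV} appeals to completeness with respect to finite quasi-trees for arbitrary $\Gamma$. That fails for infinite $\Gamma$. Indeed, the formulas $p_n\to\Diamond p_{n+1}$ and $\neg(p_n\wedge p_k)$, $n\ne k$, entail $\neg p_0$ in all finite models, but not on the $\Sft$-frame $(\omega+1,\le)$.

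We therefore repeat the construction with the canonical model as target. Labels are assigned to limits of branches, as in Kremer's work on metric spaces \cite{Kre}. At limit stages we need a version of Lemma~\ref{L:boundary} for closed $G_\delta$ sets.

\begin{lemma}\label{L:zero}
Every nonempty closed $G_\delta$ set $Z\subseteq\omega^*$ can be partitioned into a nonempty set $F_Z$, a set $G_Z$ open in $\omega^*$, and a family $\mathcal P_Z$ of nonempty clopen subsets of $\omega^*$, so that every open set meeting $F_Z$ contains an infinite closed subset of $F_Z$ and $\cc$ members of $\mathcal P_Z$.
\end{lemma}

\begin{proof}
For $Z=\omega^*$ take $F$, $E$ and $\{A^*:A\in\A\}$. Only the number $\cc$ needs proof. Let $X^*$ meet $F$ and contain the distinct sets $A_n^*$, $n<\omega$, given by Lemma~\ref{L:boundary}. Choose infinite sets $H_n\subseteq(X\cap A_n)\setminus\bigcup_{i<n}A_i$ with $A_n\setminus H_n$ infinite. For each infinite $S\subseteq\omega$, complete separability gives $B_S\in\A$ with $B_S\subseteq^*\bigcup_{n\in S}H_n$. This union almost contains no $A_n$, so $B_S$ differs from every $A_n$ and has finite intersection with every $H_n$. Hence $B_S\neq B_{S'}$ whenever $S\cap S'$ is finite. Now let $S$ range over an AD family of size $\cc$. This proves the lemma for $\omega^*$, and so for all clopen $Z$.

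If $Z$ is not open, its complement is open, $\sigma$-compact and not compact. It therefore equals $\bigcup_nC_n^*$ for a partition of $\omega$ into infinite sets $C_n$. Take distinct $A_n\in\A$ and let $Y=\bigcup_nA_n$. A bijection $Y\to\omega$ sending each $A_n\setminus\bigcup_{i<n}A_i$ onto $C_n$ induces a homeomorphism $Y^*\to\omega^*$ that carries $Z'=Y^*\setminus\bigcup_nA_n^*$ onto $Z$. So it suffices to partition $Z'$ inside $Y^*$. Put
\[
F_{Z'}=F\cap Y^*,\qquad \mathcal P_{Z'}=\{A^*:A\in\A,\ A^*\subseteq Z'\}.
\]
The set $F_{Z'}$ contains the nonempty boundary of $\bigcup_nA_n^*$. The rest of $Z'$ is open, being the union of $E\cap Y^*$ and the sets $A^*\cap Y^*$ with $A\in\A$, $A^*\not\subseteq Y^*$. If an open set $O$ meets $F_{Z'}$, apply the first case to $O\cap Y^*$ and discard the countably many sets $A_n^*$.
\end{proof}

\begin{proof}[Proof of completeness in Theorem~\ref{T:main} for arbitrary $\Gamma$]
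Let $\mathrm L$ be either logic and suppose $\Gamma\nvdash_{\mathrm L}\varphi$. Let $W$ consist of the maximal consistent sets that contain every $\psi$ with $\Gamma\vdash_{\mathrm L}\psi$. Put $w\le v$ if every formula $\Box\psi$ in $w$ belongs to $v$. Then $|W|\le\cc$, some $w_0\in W$ omits $\varphi$, and, as usual for canonical models \cite[Section~5.1]{CZ},
\begin{equation}\label{E:box}
\Box\psi\in w\iff\psi\in v\text{ for all }v\ge w .
\end{equation}

Strictly increasing well-ordered sequences in $W$ are countable, because each step adds a formula $\Box\psi$. For each such sequence of limit length, fix an ultrafilter on its indices containing all tails. The \emph{limit} of the sequence is the set of formulas that belong to almost all terms, in the sense of this ultrafilter. It lies in $W$, and it contains $\Box\psi$ if and only if some term does. It follows that above each $w$ we can fix a point $m(w)$ with $\up m(w)=[m(w)]$, since otherwise we could build a strictly increasing sequence of length $\omega_1$.

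\emph{The map.}
For each pair $(Z,w)$, with $Z$ as in Lemma~\ref{L:zero} and $w\in W$, fix the following data. There are at most $\cc$ pairs $(X,v)$ with $X^*\cap F_Z\ne\emptyset$ and $v>w$. Recursively choose for them distinct members of $\mathcal P_Z$, the one chosen for $(X,v)$ being contained in $X^*$. Call it a \emph{piece} of $(Z,w)$ with \emph{label} $v$. Let $G_{Z,w}$ be the open set consisting of $G_Z$ and the unchosen members of $\mathcal P_Z$.

Each $p\in\omega^*$ now determines a sequence of pairs $(Z_\alpha,w_\alpha)$ with $p\in Z_\alpha$, starting from $(\omega^*,w_0)$. If $p$ lies in a piece of $(Z_\alpha,w_\alpha)$, the next pair is that piece with its label. If not, the sequence stops. At a limit stage take the intersection of the sets and the limit of the labels. The labels increase strictly, so all stages are countable, each $Z_\alpha$ is a closed $G_\delta$, and there is a last pair $(Z,w)$. Put
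\[
f(p)=\begin{cases}
\chi_{[w]}(p)&\text{if }p\in F_Z,\\
\chi_{[m(w)]}(p)&\text{if }p\in G_{Z,w}.
\end{cases}
\]
By induction on $\alpha$, every $q\in Z_\alpha$ has the same sequence as $p$ up to and including stage $\alpha$. In particular $f(q)\ge w_\alpha$. The map has two further properties.

(a) \emph{If $\Box\psi\in f(p)$, then $\psi\in f(q)$ for all $q$ in a neighbourhood of $p$.}
If $p\in G_{Z,w}$, this open set is mapped into the cluster of $f(p)$, and \eqref{E:box} applies. If $p\in F_Z$, then $\Box\psi\in w$. The least $\alpha$ with $\Box\psi\in w_\alpha$ is not a limit, so $Z_\alpha$ is clopen. On it $f\ge w_\alpha$, and \eqref{E:box} applies again.

(b) \emph{If $O$ is an open neighbourhood of $p$, then $f[O]\supseteq\up f(p)$.}
If $p\in G_{Z,w}$, then $O\cap G_{Z,w}$ is mapped onto $[m(w)]=\up f(p)$. If $p\in F_Z$, then $O$ contains an infinite closed subset of $F_Z$, which is mapped onto $[w]$. For each $v>w$ it also contains a piece $P$ with label $v$, and $F_P$ is mapped onto $[v]$.

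\emph{The models.}
Put $p\Vdash\psi$ if $\psi\in f(p)$. By (a), (b) and \eqref{E:box}, this is a model on $\omega^*$. In it $\Gamma$ holds everywhere, and $\varphi$ fails somewhere because $F_{\omega^*}$ is mapped onto $[w_0]$. This settles the case of $\Sf$.

For $\mathrm L=\Sft$ let $m=m(w_0)$, and extend the relation to $\beta\omega$ by letting $n\Vdash\psi$ if $\psi\in m$, for $n\in\omega$. Since $\up m=[m]$,
\[
\psi\in m\ \Rightarrow\ \Box\Diamond\psi\in m\ \Rightarrow\ \Diamond\Box\psi\in m\ \Rightarrow\ \Box\psi\in m .
\]
Thus $m$ does not distinguish between $\psi$, $\Box\psi$ and $\Diamond\psi$, and the clause for $\Box$ holds at isolated points. For $p\in\omega^*$ we have $f(p)\ge w_0$, so
\[
\Box\psi\in f(p)\ \Rightarrow\ \Diamond\Box\psi\in w_0\ \Rightarrow\ \Box\Diamond\psi\in w_0\ \Rightarrow\ \Diamond\psi\in m\ \Rightarrow\ \psi\in m .
\]
Adding $\omega$ to the neighbourhood in (a) therefore gives a neighbourhood of $p$ in $\beta\omega$ on which $\psi$ holds. If $\Box\psi\notin f(p)$, then by (b) and \eqref{E:box} every neighbourhood of $p$ has a point where $\psi$ fails. So we have a model on $\beta\omega$ in which $\Gamma$ holds everywhere and $\varphi$ does not.
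\end{proof}

\section{Conclusion}

In the finite construction the family $\A$ enters only through Lemma~\ref{L:boundary}. Maximality would make $E$ empty, but $E$ causes no difficulty, because any interior map onto the non-roots can be restricted to it. The argument therefore has no bearing on whether completely separable MAD families exist in ZFC.

The treatment of infinite sets of premises relies on the language being countable, both to bound the size of the canonical model and to stop the sequences before $\omega_1$. We do not know for which uncountable languages Theorem~\ref{T:main} remains true.

\end{document}
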